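\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\FF}{\mathcal{FF}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\FT}{\mathcal{FT}}
\newcommand{\bcv}{\overline{cv}}
\newcommand{\bCV}{\overline{\rm CV}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[The boundary of the free factor graph]
{The boundary of the free factor graph:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hamenst\"adt and of Bestvina and
Reynolds that the Gromov boundary of the free factor graph of a free group
of rank $n\geq 3$ is the space of equivalence classes of arational trees.
Stallings folds, compatibility of trees and hyperbolicity of the free
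splitting graph replace the structure theory of dual laminations and the
analysis of non-arational trees on which the earlier proofs depend.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a free group of rank $n\geq 3$. The \emph{free factor graph} $\FF$
has one vertex for each conjugacy class of non-trivial proper free factors
of $F$, and its edges are given by inclusion of representatives. Bestvina and
Feighn \cite{BF14a} proved that $\FF$ is hyperbolic. This note is about its
Gromov boundary $\partial\FF$.

Write $cv$ for unprojectivized Outer space and $\bcv$ for its closure, the
space of non-trivial minimal very small $F$-trees. Their projectivizations
are ${\rm CV}$ and $\bCV$. Sending $G\in cv$ to the fundamental group of an
embedded loop in $F\backslash G$ gives a coarsely well defined map
$\pi:{\rm CV}\to\FF$.

Following Guirardel \cite{G08}, call $T\in\bcv$ \emph{indecomposable} if,
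given non-degenerate arcs $I$ and $J$ in $T$, one can cover $J$ by translates
$g_1I,\dots,g_rI$ of which any two consecutive ones share a non-degenerate
arc. Call $T$ \emph{arational} if it is indecomposable and no point stabilizer
contains a non-trivial free factor. The second condition says that no
primitive element fixes a point. Let $\FT\subset\bCV$ be the subspace of
arational trees.

Let $\hat T$ be the union of the metric completion and the Gromov boundary
of $T$. Its \emph{observer's topology} is generated by the directions at its
points \cite{CHL07}. Arational trees $S,T$ are \emph{equivalent}, written
$S\sim T$, if $\hat S$ and $\hat T$ are equivariantly homeomorphic.

\begin{theorem}\label{main}
There is an ${\rm Out}(F)$-equivariant map $\psi:\FT\to\partial\FF$ which
induces a homeomorphism from $\FT/\!\sim$, with the quotient topology, onto
$\partial\FF$. If $[G_i]\in{\rm CV}$ converges to $[T]\in\bCV$, then
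$\pi(G_i)$ converges to a point of $\partial\FF$ if and only if $T$ is
arational, and in that case the limit is $\psi([T])$.
\end{theorem}

This description of $\partial\FF$ is due to Hamenst\"adt
\cite[Theorem 3]{H12}, whose definitions we use, and independently to
Bestvina and Reynolds \cite{BR15}, whose definition of arational trees is
equivalent by \cite{R12}. Both proofs follow Klarreich's treatment of the
curve graph \cite{K99}, and both have two hard steps. To place arational
trees at infinity, they prove a unique duality theorem, using the Rips machine
and the index theory of dual laminations \cite{CH14,CHR15}. To exclude all
other trees, they analyze the structure of these trees and the folding paths
which approach them. A later proof by Guirardel and Horbez \cite{GH22}, valid
for free products, combines their own unique duality theorem \cite{GH19} with
Horbez's description of the boundary of the cyclic splitting graph
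\cite{Ho16}.

We keep Klarreich's outline, but we reduce both hard steps to one property.
Call a minimal lamination \emph{full} if no finitely generated subgroup of
infinite index carries one of its leaves. If a full lamination has bounded
leaves in a tree, then it has bounded leaves in every compatible tree. Together
with hyperbolicity of the free splitting graph, this gives unique duality in
a few lines. One argument with Stallings folds then shows that fullness holds
both for arational trees and for sequences converging to $\partial\FF$.

Besides standard facts on Outer space, we quote three results: hyperbolicity
of the two graphs, with folding paths as quasi-geodesics
(Theorem \ref{hyp}); closedness of compatibility (Theorem \ref{closed}); and
Reynolds's theorem on subgroups acting on indecomposable trees
(Theorem \ref{reynolds}). We use no result of
\cite{H12,BR15,R12,CH14,CHR15,GH19,GH22} and no description of the boundary
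of a splitting graph.

Section \ref{folding} fixes notation for folding paths. Section \ref{align}
treats chains of compatible trees; the use of such chains is Horbez's idea
\cite{Ho16}. Section \ref{lam} proves unique duality, and
Section \ref{carried} proves fullness. In Section \ref{arational} we show that
arational trees lie at infinity, by the argument of Kobayashi and Luo (see
\cite{MM99}) which the earlier proofs also use. Section \ref{converse} contains
the converse, and Section \ref{boundary} completes the proof. Fullness was
first established for attracting laminations by Bestvina, Feighn and Handel
\cite{BFH97}, and our use of Whitehead graphs in Section \ref{converse} goes
back to their work.

The article \cite{H12} also makes statements on the cyclic splitting graph
and the free splitting graph, which are not treated here. For the former see
\cite{Ho16}. For the latter, Guirardel and Horbez remark in the introduction
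of \cite{GH22} that no analogue of Theorem \ref{main} can hold.

\section{Trees and folding paths}\label{folding}

This section collects the background. All maps between trees are equivariant.
We write $\Vert g\Vert_T$ for translation length in $T$, and $\vol(G)$ for the
volume of $F\backslash G$ when $G\in cv$. The following facts are standard.

\begin{enumerate}
\item[(T1)] In the topology of translation lengths, $\bCV$ is compact and
metrizable and ${\rm CV}$ is dense \cite{CM87,CL95,BF94}. So every sequence in
$\bcv$ has a subsequence which converges after rescaling. We call its limit a
\emph{rescaled limit}.
\item[(T2)] If $T_i\to T$ and $p\in T$, then there are $p_i\in T_i$ with
$d(p_i,gp_i)\to d(p,gp)$ for all $g\in F$ \cite{P89}.
\item[(T3)] A tree in $\bcv$ belongs to $cv$ if and only if the translation
lengths of non-trivial elements are bounded away from zero. Volume is
continuous on $cv$, and all trees close to $G\in cv$ collapse onto $G$ as
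simplicial trees.
\item[(T4)] If $G\in cv$, $T\in\bcv$ and $f:G\to T$ is one-Lipschitz, then
$f([x,y])$ lies in the $\vol(G)$-neighborhood of $[f(x),f(y)]$
(bounded cancellation, see \cite{BFH97,LL03}).
\end{enumerate}

Fix a basis $a_1,\dots,a_n$ of $F$ with Cayley tree $X$. Elements of $F$ are
reduced words, and $|w|$ is word length. For a tree $T$ with base point $p$
put $|w|_T=d(p,wp)$ and $\kappa=\sum_k|a_k|_T$. By (T4), if the product $uv$ is
reduced then $up$ is within $\kappa$ of $[p,uvp]$. Hence every reduced product
satisfies
\begin{equation}\label{bcc}
|w_1\cdots w_m|_T\geq \sum_k|w_k|_T-2\kappa(m-1).
\end{equation}

A \emph{free splitting} is a non-trivial minimal simplicial $F$-tree with
trivial edge stabilizers. The \emph{free splitting graph} $\FS$ has the free
splittings as vertices and the collapses as edges. Trees in $cv$ are free
splittings, and a free splitting with any invariant metric is a point of
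$\bcv$. The map $\pi$ extends to a coarsely Lipschitz map $\FS\to\FF$ by taking
a vertex group of a one-edge collapse. Gromov products in $\FS$ and $\FF$ are
based at $X$ and $\pi(X)$.

An element $g\neq 1$ is \emph{simple} if it lies in a proper free factor. We
then regard $g$ as a vertex of $\FF$, namely the smallest such factor. Two
vertices are \emph{near} each other if their distance is bounded by a constant
depending only on $n$. We often use the following observation.
\begin{enumerate}
\item[(T5)] If $g\neq 1$ crosses some edge of the quotient of a free splitting
$S$ at most once, then $g$ is simple and near $\pi(S)$.
\end{enumerate}
Indeed, after collapsing the other edges, either $g$ lies in a vertex group $B$
or $F=B*\langle g\rangle$. In particular, a \emph{shortest element} of
$G\in cv$, meaning a non-trivial element of least translation length, is near
$\pi(G)$. It is represented by an embedded loop and so is primitive.

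Let $b_1,\dots,b_n$ be a basis, let $G\in cv$, and let $p$ be a point on the
axis of $b_1$ in $G$. Map the Cayley tree $R$ of this basis to $G$ by
$g\mapsto gp$, and metrize $R$ so that the map is isometric on edges. After
subdivision the map is a composition of Stallings folds \cite{St83}. Performing
each fold gradually gives a path in $cv$ from $R$ to $G$, which we call a
\emph{folding path}. Along it the volume decreases continuously, and each tree
has a one-Lipschitz map to all later ones. The edges of $R$ and the axis of
$b_1$ embed isometrically in every tree of the path. So \emph{the translation
length of $b_1$ is constant along the path}, and the maps have at least two
gates at every point.

\begin{theo}[\cite{HM13,KR14}]\label{hyp}
The graphs $\FS$ and $\FF$ are hyperbolic. A folding path is at uniformly
bounded Hausdorff distance in $\FS$ from a geodesic joining its endpoints. The
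image under $\pi$ of a geodesic in $\FS$ is at uniformly bounded Hausdorff
distance from a geodesic joining the images of its endpoints.
\end{theo}

For folding paths in the present generality see the appendix of \cite{BF14b}.
The next lemma is a case of \cite[Lemma 4.1]{BF14b}.

\begin{lemma}\label{volume}
If $E$ lies on a folding path starting at $R$, then
$d_{\FS}(R,E)\leq C\vol(R)/\vol(E)$, where $C$ depends only on $n$.
\end{lemma}
\begin{proof}
Some generic point of $F\backslash E$ has at most $\vol(R)/\vol(E)$ preimages in
$F\backslash R$. The number of its preimages does not increase along the path.
While it stays constant, the one-edge splitting dual to a preimage does not
change. A single fold moves a bounded distance in $\FS$.
\end{proof}

Suppose now that $G_i\in cv$ converges to $T\in\bcv$. Choose $p\in T$ with
$|a_1|_T=\Vert a_1\Vert_T$, and choose $p_i$ as in (T2). After moving $p_i$ by a
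distance tending to zero, it lies on the axis of $a_1$. The resulting folding
paths $\gamma_i$ for the basis $a_1,\dots,a_n$ are the \emph{standard paths}
to $G_i$. They start at the vertex $X$ of $\FS$, and their initial volumes
converge to $\sum_k|a_k|_T>0$.

A tree $E_i\in\gamma_i$ is a quotient of $X$ and so defines a pseudo-metric on
$X$. These pseudo-metrics are uniformly Lipschitz, hence a subsequence
converges. The limit defines a tree $E^+$ and surjections
\begin{equation}\label{limit}
X\to E^+\to T.
\end{equation}
The second map is one-Lipschitz, and it is isometric on the image of each edge
of $X$. The minimal subtree $E$ of $E^+$ is the limit of the $E_i$ in $\bcv$. If
$\Vert a_1\Vert_T>0$, then the base point lies on the axis of $a_1$ in $E^+$, so
$E^+=E$.

\section{Alignment preserving maps}\label{align}

In this section we relate closeness in $\FS$ to compatibility of limit trees.
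A map $r:W\to T$ is \emph{alignment preserving} if $r([x,y])=[r(x),r(y)]$ for
all $x,y$. Two trees $U,V$ are \emph{compatible} if some tree $W$ has alignment
preserving maps onto both. We can and will take the distance in $W$ to be the
sum of the distances of the images in $U$ and $V$.

\begin{theo}[{\cite[Appendix A]{GL17}}]\label{closed}
Compatibility is a closed relation on $\bcv$.
\end{theo}

Call two trees in $\bcv$ \emph{linked} if they are joined by a finite sequence
in $\bcv$ whose consecutive terms are compatible. This is an equivalence
relation which ignores scaling.

\begin{lemma}\label{link}
\begin{enumerate}
\item Let $S_i,S_i'$ be metric free splittings which converge to $U,V$. If
$d_{\FS}(S_i,S_i')$ is bounded, then $U$ and $V$ are linked.
\item Let $G_i\to T$, and let $E_i$ be trees on the standard paths to $G_i$ with
$\vol(E_i)\to 0$. Then a subsequence of $(E_i)$ converges to a tree compatible
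with $T$.
\item Let $G_i,G_i'\in cv$ converge to $U,V$. If $(G_i|G_i')_{\FS}\to\infty$,
then $U$ and $V$ are linked.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Along a subsequence, $S_i$ and $S_i'$ are joined by paths of a fixed length.
Take rescaled limits of their vertices and apply Theorem \ref{closed}.

(2) By (T4), the map $E_i\to G_i$ sends each segment into the
$\vol(E_i)$-neighborhood of the segment between the images of its endpoints.
So the map $E^+\to T$ in \eqref{limit} is alignment preserving. Its restriction
to $E$ is onto because $T$ is minimal.

(3) By Theorem \ref{hyp}, the standard paths to $G_i$ and $G_i'$ contain trees
$E_i$ and $E_i'$ at bounded distance from each other, with
$d_{\FS}(X,E_i)\to\infty$. Their volumes tend to zero by Lemma \ref{volume}.
Now apply (2) to both sequences and (1) to the pair.
\end{proof}

\begin{lemma}\label{onto}
If $T$ is indecomposable and $U$ is linked to $T$, then there is an alignment
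preserving map from $U$ onto $T$. If $U$ is also indecomposable, this map is a
bijection.
\end{lemma}
\begin{proof}
By induction it suffices to show that if $U$ has such a map and $V$ is
compatible with $U$, then $V$ has one. There is a tree $W$ with alignment
preserving surjections $q:W\to V$ and $r:W\to T$. The fibers of $q$ are disjoint
closed subtrees. For two distinct fibers $Y,Y'$ there is a point $z$ which lies
on every segment from $Y$ to $Y'$. Therefore $r(Y)\cap r(Y')\subset\{r(z)\}$.

Suppose that $r(q^{-1}(y))$ contains a non-degenerate arc $I$. By the previous
sentence, $gy=g'y$ whenever $gI\cap g'I$ is non-degenerate. By indecomposability,
any two translates of $I$ are joined by a chain of such overlaps. So $F$ fixes
$y$, which is absurd. Hence $r$ is constant on the fibers of $q$, and the
induced map $V\to T$ is alignment preserving.

Finally, an alignment preserving map which is not injective collapses an arc.
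If its domain is indecomposable, it then collapses every arc.
\end{proof}

\begin{lemma}\label{observer}
Two arational trees are equivalent if and only if there is an alignment
preserving bijection between them.
\end{lemma}
\begin{proof}
Since $T$ is a union of axes, it is the set of cut points of $\hat T$. A point
lies strictly between two others if and only if it separates them. So a
homeomorphism $\hat S\to\hat T$ restricts to an alignment preserving bijection
$S\to T$. Conversely, the points of $\hat T-T$ correspond to the increasing
unions of segments, issuing from a base point, which are contained in no segment
of $T$. So an alignment preserving bijection extends to $\hat S\to\hat T$, and
the extension carries directions to directions.
\end{proof}

\section{Bounded laminations}\label{lam}

The aim of this section is the duality statement in Proposition \ref{duality}.

A \emph{lamination} $\Lambda$ is a non-empty closed invariant set of ordered
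pairs of distinct points of $\partial F$. Its \emph{leaves} can be realized as
oriented lines in any tree in $cv$. Its \emph{words} are the words read along
leaves in $X$. It is \emph{bounded in $T$} if $|w|_T$ is bounded as $w$ ranges
over its words. This does not depend on the base point. No lamination is bounded
in a tree in $cv$.

Every lamination contains a \emph{minimal} one. Each word of a minimal
lamination occurs with bounded gaps in each of its leaves. A finitely generated
subgroup $H$ \emph{carries} a leaf if both endpoints lie in $\partial H$. A
minimal lamination is \emph{full} if none of its leaves is carried by a finitely
generated subgroup of infinite index.

We consider primitive elements $h$ up to conjugacy, and take them to be
cyclically reduced. The \emph{frequency} $\phi_h(w)$ is the proportion of
positions in the periodic word $\cdots hhh\cdots$ at which a copy of $w$ begins.
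A sequence $(h_i)$ of primitive elements is \emph{regular} if $\phi_{h_i}(w)$
converges for each $w$. Every sequence has a regular subsequence. A word of
positive limit frequency extends on both sides to another such word. So these
are the words of a lamination, the \emph{lamination of $(h_i)$}. Each of its
leaves is a limit of axes of conjugates of the $h_i$.

The next lemma is an elementary form of results of Kapovich and Lustig on
currents \cite{KL09,KL10}.

\begin{lemma}\label{null}
Let $T_i\to T$ in $\bcv$. The lamination of a regular sequence $(h_i)$ is bounded
in $T$ if and only if $\Vert h_i\Vert_{T_i}/|h_i|\to 0$.
\end{lemma}
\begin{proof}
Choose base points as in (T2), and a constant $\kappa$ for which \eqref{bcc} holds
in all $T_i$. For every word $w$ and every $r\geq 1$ we have
\[
\frac{\phi_h(w)}{|w|}\bigl(|w|_{T_i}-4\kappa\bigr)
\leq \frac{\Vert h\Vert_{T_i}}{|h|}
\leq \frac1r\sum_{|v|=r}\phi_h(v)\,|v|_{T_i}.
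\]
For the first inequality, cut a high power of $h$ at the ends of disjoint copies
of $w$ and use \eqref{bcc}. For the second, cut the cyclic word $h^r$ into blocks
of length $r$ and average over the $r$ ways of doing so.

Now put $h=h_i$ and let $i\to\infty$. If the middle term tends to zero, then
$|w|_T\leq 4\kappa$ for all words $w$ of the lamination. If $|w|_T\leq K$ for all
these words, then the upper limit of the middle term is at most $K/r$ for
every $r$.
\end{proof}

\begin{corollary}\label{paths}
Let $G_i\in cv$ converge to $T$.
\begin{enumerate}
\item If $T\notin cv$, then the lamination of any regular subsequence of shortest
elements of the $G_i$ is bounded in $T$.
\item Let the lamination $\Lambda$ of a regular sequence $(h_i)$ be bounded in
$T$. Let $E_i$ lie on a folding path to $G_i$ for a basis with first element
$h_i$. Then $\Lambda$ is bounded in every rescaled limit of $(E_i)$.
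\end{enumerate}
\end{corollary}
\begin{proof}
In (1) the lengths of the shortest elements tend to zero by (T3), so
Lemma \ref{null} applies. In (2), let $\lambda_iE_i\to E$. The $\lambda_i$ are
bounded above, because lengths in $E_i$ are at least those in $G_i$. Since
$\Vert h_i\Vert_{E_i}=\Vert h_i\Vert_{G_i}$, the claim follows by applying
Lemma \ref{null} twice.
\end{proof}

\begin{lemma}\label{return}
Let $U,V\in\bcv$ be compatible, and let $\Lambda$ be a minimal lamination which is
bounded in $U$ but not in $V$. Then a leaf of $\Lambda$ is carried by a finitely
generated subgroup which fixes a point of $U$.
\end{lemma}
\begin{proof}
Let $W$ map onto $U$ and $V$ as in the definition, and choose $p\in W$. Use its
images as base points. Then $|g|_W=|g|_U+|g|_V$, so bounded cancellation holds in
$W$ with some constant $\kappa$. Choose a word $w$ of $\Lambda$ with
$|w|_W>4\kappa$, and let $z$ be the midpoint of $[p,wp]$.

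Take a leaf $\ell$ in $X$. Let $g_k$, for $k\in\mathbb Z$, be the successive
vertices of $\ell$ at which a copy of $w$ begins. We may assume $g_0=1$. For
$|k|\leq m$, both $g_kp$ and $g_kwp$ are within $\kappa$ of the segment
$\sigma_m=[g_{-m}p,g_mwp]$. Hence $g_kz\in\sigma_m$. The images of the $\sigma_m$
in $U$ have bounded length, because $\Lambda$ is bounded in $U$. On the other
hand, $|g_k|_W\to\infty$ as $k\to\infty$ by \eqref{bcc}.

By minimality, the return words $g_k^{-1}g_{k+1}$ take finitely many values, and
each value $u$ is taken for infinitely many $k>0$. The corresponding segments
$g_k[z,uz]$ leave every bounded set, so infinitely many of them are pairwise
disjoint. Any finite number of them lie in one $\sigma_m$. Therefore the image of
$[z,uz]$ in $U$ has length zero. So the return words generate a subgroup which
fixes the image of $z$ in $U$. This subgroup contains all $g_k$ and thus
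carries $\ell$.
\end{proof}

\begin{corollary}\label{transfer}
Let $\Lambda$ be a minimal lamination which is bounded in $U\in\bcv$.
\begin{enumerate}
\item If $\Lambda$ is full, then it is bounded in every tree linked to $U$. In
particular, $U$ is not linked to $X$.
\item If $U$ is linked to an indecomposable tree $T$, then $\Lambda$ is bounded
in $T$.
\end{enumerate}
\end{corollary}
\begin{proof}
Point stabilizers have infinite index, so (1) follows from Lemma \ref{return} by
induction. In (2), Lemma \ref{onto} gives an alignment preserving map $U\to T$. If
$\Lambda$ were unbounded in $T$, then by Lemma \ref{return} a leaf would be
carried by a finitely generated subgroup fixing a point of $U$, and hence a point
of $T$. This leaf has bounded image in $T$ and contains all words of $\Lambda$, a
contradiction.
\end{proof}

\begin{proposition}\label{duality}
Suppose that the lamination $\Lambda$ of a regular sequence $(h_i)$ contains a full
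minimal lamination. Then any two trees $U,V\in\bcv$ in which $\Lambda$ is bounded
are linked.
\end{proposition}
\begin{proof}
Choose $G_i\to U$ and $G_i'\to V$ in $cv$. Extend $h_i$ to a basis with first
element $h_i$, and take folding paths from this basis to $G_i$ and to $G_i'$.

The distance in $\FS$ from $X$ to these paths tends to infinity. Otherwise, along a
subsequence, they contain trees $E_i$ which are bounded in $\FS$. A rescaled limit
$E$ is linked to $X$ by Lemma \ref{link}(1), and $\Lambda$ is bounded in $E$ by
Corollary \ref{paths}(2). This contradicts Corollary \ref{transfer}(1).

The two paths start at the same vertex of $\FS$. So Theorem \ref{hyp} gives
$(G_i|G_i')_{\FS}\to\infty$, and Lemma \ref{link}(3) applies.
\end{proof}

\section{Leaves carried by subgroups}\label{carried}

This section supplies the full laminations to which Proposition \ref{duality} will
be applied. Its main result, Proposition \ref{carry}, takes the place of a bounded
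geodesic image theorem (compare \cite{BF14b}).

Let $K$ be a non-trivial proper subgroup of $F$. Call a free splitting
\emph{adapted} to $K$ if it contains a $K$-invariant simplicial subtree $Y$,
possibly a vertex, such that $Y$ and $gY$ have no common edge for $g\notin K$.
Equivalently, $K\backslash Y$ maps to the quotient of the splitting injectively on
edges.

\begin{lemma}\label{adapted}
\begin{enumerate}
\item If $S$ is adapted to $K$, then $K$ contains a simple element near $\pi(S)$.
\item The splittings adapted to $K$ have bounded image in $\FF$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A collapse of an adapted splitting is adapted, so assume that $S$ has one orbit
of edges. Then $K\backslash Y$ has at most one edge. Either a non-trivial element of
$K$ fixes a vertex, or $K$ acts freely on $Y$ and $K\backslash Y$ is a loop. In both
cases (T5) applies to an element of $K$.

(2) Let $S,S'$ be adapted, with subtrees $Y,Y'$. For each edge $e$ of $S$ choose a
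vertex $x_e$ of $S'$, equivariantly, so that $x_e\in Y'$ whenever $e\subset Y$. This
is possible because $F$ acts freely on edges, and two edges of $Y$ in one $F$-orbit
lie in one $K$-orbit. The set
\[
\hat S=\bigcup_v\,\{v\}\times S'\ \cup\ \bigcup_e\, e\times\{x_e\}
\ \subset\ S\times S',
\]
where $v$ and $e$ range over the vertices and edges of $S$, is a tree with trivial
edge stabilizers. Its elliptic elements are those which are elliptic in both $S$
and $S'$. The set $\hat Y=\hat S\cap(Y\times Y')$ is a $K$-invariant subtree. It shares
no edge with $g\hat Y$ for $g\notin K$, since each edge of $\hat S$ projects to an edge
of $S$ or of $S'$. It meets the minimal subtree of $\hat S$, because both contain the
axis or the unique fixed point of any non-trivial element of $K$. So this minimal
subtree is adapted to $K$.

Descending chains of free factor systems are finite. Hence, if adapted splittings
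exist, there is one, $S_0$, whose elliptic elements are elliptic in all of them. If
$S_0$ has a non-trivial elliptic element, then all adapted splittings project near
that element. Otherwise $F$ acts freely on $S_0$. The graph $F\backslash S_0$ then
arises from $K\backslash Y$ by identifying vertices and adding edges, so $K$ is a
proper free factor. By (1), all adapted splittings project near $K$.
\end{proof}

\begin{proposition}\label{carry}
Let $\Lambda$ be the lamination of a regular sequence $(h_i)$. Suppose that a finitely
generated subgroup $H_0$ of infinite index carries a leaf of $\Lambda$. Then $H_0$
contains a simple element, and $(h_i)$ does not converge to a point of $\partial\FF$.
\end{proposition}
\begin{proof}
If a subsequence is constant, then $H_0$ contains a power of a conjugate of its value,
and both claims are clear. So assume $|h_i|\to\infty$.

Let $H\leq H_0$ have least rank among the finitely generated subgroups of $H_0$ which
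carry a leaf. For $G\in cv$ write $G_H$ for the minimal $H$-invariant subtree. Then
\begin{equation}\label{fill}
G_H\text{ is a union of leaves carried by }H.
\end{equation}
Indeed, such a leaf projects onto a connected subgraph of $H\backslash G_H$ whose
fundamental group carries a leaf, and proper connected subgraphs have smaller rank.

For a leaf $\ell$, let $I(\ell)$ be the set of cosets $gH$ such that $gHg^{-1}$ carries
$\ell$. For any $G\in cv$ this is the set of cosets with $\ell\subset gG_H$. Its size is
at most the number of vertices of $H\backslash X_H$. Choose $\ell$ so that $I=I(\ell)$
has the largest possible size $M$. After translating $\ell$ we have $H\in I$. Put
\[
K=\{g\in F\mid gI=I\}.
\]
Since $F/H$ is infinite, $K\neq F$. Every element of $K$ has a positive power in $H$.

Let $Z$ be the Cayley tree of an arbitrary basis. There is an integer $r$ such that a
segment of length $r$ in a leaf in $Z$ lies in $gZ_H$ for at most $M$ cosets $gH$.
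Otherwise we could center longer and longer such segments at $1$ and obtain in the
limit a leaf $\ell'$ with $|I(\ell')|>M$. The leaf $\ell$ contains two segments $J$ and
$gJ$ of length $r$ with $g\neq 1$. The segment $gJ$ lies in all translates of $Z_H$
indexed by $I\cup gI$. So $gI=I$, and $K\neq 1$.

Take a folding path to $Z$ for a basis with first element $h_i$, with a vertex of $Z$
as base point. Subdivide into edges of length one. The initial volume tends to infinity
with $i$, each fold lowers the volume by one, and the final volume is $n$. So for large
$i$ the path contains a tree $G$ of volume $3nr$, with a simplicial map $f:G\to Z$. The
pair $(G,f)$ is described by a labeled graph with $3nr$ edges. Hence one pair occurs for
infinitely many $i$, and we fix it. The map $f$ is injective on the axes of all
conjugates of these $h_i$. It is therefore injective on every leaf of $\Lambda$.

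Ignoring vertices of valence two, $F\backslash G$ has at most $3n-3$ edges. One of them,
say $e$, has length at least $r$. Let $S$ be the one-edge splitting dual to $e$. We claim
that $S$ is adapted to $K$.

Let $\tilde e$ be a lift of $e$. If $\tilde e\subset gG_H$, then by \eqref{fill} it lies in
a leaf carried by $gHg^{-1}$. So $f(\tilde e)$ is a segment of length at least $r$ in a
leaf, and it lies in $gZ_H$. Hence $\tilde e\subset gG_H$ for at most $M$ cosets. The
subtree $Y=\bigcap_{gH\in I}gG_H$ contains $\ell$ and is $K$-invariant. If
$\tilde e\subset Y\cap gY$, then $|I\cup gI|\leq M$, so $g\in K$. Thus the image of $Y$ in
$S$ proves the claim.

By Lemma \ref{adapted}(1), $K$ contains a simple element, and hence so does $H_0$. By
Lemma \ref{adapted}(2), $\pi(S)$ lies in a bounded set which depends on $K$ but not on
$Z$. Now let $Z$ be the Cayley tree of a basis containing $h_j$. By Theorem \ref{hyp}, for
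infinitely many $i$ a geodesic from $h_i$ to $h_j$ passes near this bounded set. So
$\liminf_i\,(h_i|h_j)_{\FF}$ is bounded independently of $j$, and $(h_i)$ does not
converge to a boundary point.
\end{proof}

To apply this to arational trees we need the following result of Reynolds.

\begin{theo}[{\cite[Theorem 4.5]{R11}}]\label{reynolds}
Let $T\in\bcv$ be indecomposable, and let $H<F$ be finitely generated of infinite index.
If $H$ fixes no point of $T$, then its action on its minimal subtree is simplicial.
\end{theo}

An indecomposable tree has dense orbits, and hence trivial arc stabilizers
\cite{G08,LL03}. So this minimal subtree is a free splitting of $H$.

\begin{corollary}\label{full}
Let $T$ be arational. Let $\Lambda$ be a minimal lamination which is bounded in $T$ and is
contained in the lamination of a regular sequence. Then $\Lambda$ is full.
\end{corollary}
\begin{proof}
Otherwise choose $H$ of least rank among the finitely generated subgroups of infinite
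index which carry a leaf of $\Lambda$, and let $\ell$ be such a leaf.

Suppose that $H$ fixes no point of $T$, so that its minimal subtree $S$ is a free splitting
of $H$. Blow up $S$ to a free simplicial $H$-tree, and realize $\ell$ there. Since $\Lambda$
is bounded in $T$, this line crosses only finitely many edges of $S$. Hence an endpoint of
$\ell$ lies in $\partial B$ for a vertex group $B$ of $S$. Let $b_k\in B$ converge to this
endpoint. Then a subsequence of $b_k^{-1}\ell$ converges to a leaf carried by $B$. But $B$
has smaller rank than $H$, a contradiction.

So $H$ fixes a point. By Proposition \ref{carry}, a non-trivial element of some proper free
factor $A$ fixes a point of $T$. By Theorem \ref{reynolds}, the stabilizer of a suitable
point in $A$ is a non-trivial free factor of $A$, and hence of $F$. This is impossible since
$T$ is arational.
\end{proof}

\section{Arational trees}\label{arational}

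We now construct the map $\psi$ and find its fibers. Let $T$ be arational. Call a regular
sequence \emph{dual to $T$} if its lamination is bounded in some tree linked to $T$.

\begin{lemma}\label{dual}
Let $(h_i)$ be dual to $T$, with lamination $\Lambda$.
\begin{enumerate}
\item Every minimal sublamination of $\Lambda$ is full, and every tree in which $\Lambda$ is
bounded is linked to $T$.
\item The sequence $(h_i)$ is unbounded in $\FF$.
\item If $\Lambda$ is bounded in $T$ and $G_i\in cv$ converges to $T$, then
$(h_i|\pi(G_i))_{\FF}\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A minimal sublamination is bounded in $T$ by Corollary \ref{transfer}(2), so it is full by
Corollary \ref{full}. Now apply Proposition \ref{duality}.

(2) Suppose that $(h_i)$ is bounded. Then there are a number $m$ and primitive elements
$h_i=h_{i,0},h_{i,1},\dots,h_{i,m}=a_1$ such that $h_{i,j-1}$ and $h_{i,j}$ are elliptic in a
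common free splitting $S_{i,j}$. Pass to a subsequence so that, for each $j$, the sequence
$(h_{i,j})_i$ is regular and $(S_{i,j})_i$ has a rescaled limit $U_j$. By Lemma \ref{null}, the
laminations of $(h_{i,j-1})_i$ and $(h_{i,j})_i$ are both bounded in $U_j$. If the first
sequence is dual to $T$, then $U_j$ is linked to $T$ by (1), so the second is dual to $T$. By
induction, the constant sequence $(a_1)$ is dual to $T$. But its lamination is minimal and has
a leaf carried by $\langle a_1\rangle$, contrary to (1).

(3) Suppose not, and take folding paths to $G_i$ for bases with first element $h_i$. By
Theorem \ref{hyp}, along a subsequence they contain trees $E_i$ with $\pi(E_i)$ bounded. By
Corollary \ref{paths}(2), $\Lambda$ is bounded in a rescaled limit $E$. So $E\notin cv$, and $E$
is linked to $T$ by (1). By Corollary \ref{paths}(1), a subsequence of the shortest elements of
the $E_i$ is dual to $T$. It is bounded in $\FF$, contrary to (2).
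\end{proof}

\begin{proposition}\label{psi}
For each arational tree $T$ there is a point $\psi([T])\in\partial\FF$ such that
$\pi(G_i)\to\psi([T])$ whenever $[G_i]\in{\rm CV}$ converges to $[T]$. Moreover,
$\psi([T])=\psi([T'])$ if and only if $T\sim T'$.
\end{proposition}
\begin{proof}
By Corollary \ref{paths}(1) there is a regular sequence $(h_i)$ whose lamination is bounded in
$T$. Let $G_j\to T$. Lemma \ref{dual}(3), applied to arbitrary subsequences of both sequences,
shows that $(h_i|\pi(G_j))_{\FF}\to\infty$ as $i,j\to\infty$. So the two sequences converge to
the same boundary point. This point $\psi([T])$ therefore depends on neither sequence.

Let $T\sim T'$. Identify the two trees by the bijection from Lemma \ref{observer}, and add their
metrics. The result is an indecomposable tree $W$ with trivial arc stabilizers, so
$W\in\bcv-cv$. Choose a regular sequence whose lamination is bounded in $W$. This lamination is
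bounded in $T$ and in $T'$. So the sequence converges to both $\psi([T])$ and $\psi([T'])$.

Conversely, let $\psi([T])=\psi([T'])$, and choose $G_i\to T$ and $G_i'\to T'$. Then
$(\pi(G_i)|\pi(G_i'))_{\FF}\to\infty$, and so $(G_i|G_i')_{\FS}\to\infty$ by Theorem \ref{hyp}.
The trees $T,T'$ are linked by Lemma \ref{link}(3). They are equivalent by Lemmas \ref{onto}
and \ref{observer}.
\end{proof}

\section{Trees at infinity}\label{converse}

This section proves the converse of Proposition \ref{psi}.

\begin{proposition}\label{infinity}
If $G_i\in cv$ converges to $T\in\bcv$ and $\pi(G_i)$ converges to a point of $\partial\FF$,
then $T$ is arational.
\end{proposition}
\begin{proof}
The basis $a_1,\dots,a_n$ was arbitrary. So it suffices to show that $\Vert a_1\Vert_T>0$ and
that $T$ is indecomposable.

Let $h_i$ be a shortest element of $G_i$, and pass to a subsequence so that $(h_i)$ is regular.
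It converges to a point of $\partial\FF$, so $|h_i|\to\infty$, while $\Vert h_i\Vert_{G_i}$ is
bounded. Its lamination is bounded in $T$ by Lemma \ref{null}, and every minimal sublamination
is full by Proposition \ref{carry}. By Corollary \ref{transfer}(1), $T$ is not linked to $X$.

Let $\gamma_i$ be the standard path to $G_i$. Lemma \ref{volume} gives $\vol(G_i)\to 0$. So for
small $\epsilon>0$ and large $i$, the path $\gamma_i$ contains a tree $E_i(\epsilon)$ of volume
$\epsilon$. For fixed $\epsilon$ the points $\pi(E_i(\epsilon))$ form a bounded set, again by
Lemma \ref{volume}.

\smallskip
\emph{Step 1: Along no subsequence are there trees $E_i\in\gamma_i$ with $\vol(E_i)\to 0$ and
$\pi(E_i)$ bounded.}

Suppose there are. Fix $j$ so large that, for all $i\geq j$, the geodesics from $\pi(G_j)$ to
$\pi(G_i)$ are far from the bounded set $\{\pi(E_k)\}$. By Theorem \ref{hyp}, the tree $E_i$ is
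uniformly close in $\FS$ to a geodesic from $X$ to $G_j$ or to one from $G_j$ to $G_i$. The choice
of $j$ rules out the second case. So $(E_i)$ is bounded in $\FS$. By parts (1) and (2) of
Lemma \ref{link}, $T$ is linked to $X$, a contradiction.

\smallskip
\emph{Step 2: For fixed $\epsilon$, the length $\delta_i$ of a shortest element $k_i$ of
$E_i(\epsilon)$ is bounded away from zero.}

Suppose that $\delta_i\to 0$ along a subsequence. Let $E_i\in\gamma_i$ have volume
$\max\{2\delta_i,\vol(G_i)\}$. For large $i$ it comes after $E_i(\epsilon)$. So
$\Vert k_i\Vert_{E_i}\leq\delta_i<\vol(E_i)$, and $k_i$ misses an edge of $F\backslash E_i$. By (T5),
$\pi(E_i)$ is near $k_i$, and hence near $\pi(E_i(\epsilon))$. This contradicts Step 1.

The length of $a_1$ is constant along $\gamma_i$, so Step 2 gives $\Vert a_1\Vert_T>0$.

\smallskip
\emph{Step 3: $T$ is indecomposable.}

Let $I\subset T$ be a non-degenerate arc. It is covered by the images of finitely many edges of
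$X$. So there is an arc $I_0$ inside one edge of $X$ whose image is a non-degenerate subarc of $I$.
Choose $\epsilon$ smaller than the length of this image. By Step 1 there is $\epsilon'<\epsilon$
such that, for all large $i$, the distance from $\pi(E_i(\epsilon))$ to $\pi(E_i(\epsilon'))$ exceeds
any prescribed constant. Passing to limits as in \eqref{limit} gives surjections
\[
X\to E\to E'\to T.
\]
By Step 2 and (T3), the trees $E,E'$ belong to $cv$, the volume of $E$ is $\epsilon$, and we may
assume that $\pi(E)$ and $\pi(E')$ are far apart. The arc $I_0$ embeds in $E$, $E'$ and $T$, each
time with the same length.

This length exceeds $\vol(E)$. So the projection of $I_0$ to $F\backslash E$ has a subpath which is
an embedded loop. It represents an element $g$ near $\pi(E)$. The same element is represented by a
closed subpath of the projection $\sigma$ of $I_0$ to $F\backslash E'$. Subdivide so that $\sigma$ is
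an edge path.

Since $g$ is far from $\pi(E')$, the path $\sigma$ crosses every edge, by (T5). Next, at a vertex $v$
of $F\backslash E'$ consider the Whitehead graph of $\sigma$. Its vertices are the directions at $v$,
and its edges are the turns taken by $\sigma$. If it were disconnected, we could blow up $v$ to an
edge which the lift of $\sigma$ avoids. Then $g$ would cross this new edge at most once, which (T5)
forbids again.

So every edge of $E'$ lies in a translate of $I_0$. By connectedness of the Whitehead graphs, any
segment in $E'$ is covered by a finite sequence of translates of $I_0$ in which consecutive terms
share an edge. The map $E'\to T$ is injective on each translate, and every arc of $T$ lies in the
image of a segment. Hence every arc of $T$ is covered by translates of $I$ in the required way.
\end{proof}

\section{The boundary of the free factor graph}\label{boundary}

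It remains to identify the topology, which we do as in \cite{K99}.

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{psi} and \ref{infinity} give the map $\psi$ and the statement on sequences. They
also show that the fibers of $\psi$ are the equivalence classes. The map is equivariant because
$\pi$ is coarsely equivariant.

Let $\xi\in\partial\FF$, and choose $G_i\in cv$ with $\pi(G_i)\to\xi$. A subsequence of $[G_i]$
converges to some $[T]\in\bCV$. Then $T$ is arational and $\psi([T])=\xi$. So $\psi$ is onto.

Now let $[T_k]\in\FT$ converge to $[T]\in\bCV$. By Proposition \ref{psi} we can choose $G_k\in cv$
such that $[G_k]$ is within $1/k$ of $[T_k]$, in a fixed metric on $\bCV$, and
$(\pi(G_k)|\psi([T_k]))_{\FF}\geq k$. Then $[G_k]\to[T]$. Moreover, $\psi([T_k])$ converges to a point
$\xi$ if and only if $\pi(G_k)$ does.

If $T$ is arational, it follows that $\psi([T_k])\to\psi([T])$. So $\psi$ is continuous. If instead we
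assume that $\psi([T_k])\to\xi$, it follows that $T$ is arational and $\psi([T])=\xi$. Since $\bCV$ is
compact and $\partial\FF$ is metrizable, this shows that $\psi$ is closed. A continuous closed
surjection is a quotient map, so $\psi$ induces a homeomorphism $\FT/\!\sim\ \to\partial\FF$.
\end{proof}

\end{document}
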